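# THE PASTING THEOREM FOR SYMMETRIC SIMPLICIAL SETS, BY COMPOSITION OF ADJOINTS

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte du théorème de recollement de Grandis. Tout cube élémentaire est un simplexe symétrique, et les cubes élémentaires engendrent librement le ω-groupoïde cubique des chemins. Les groupoïdes fondamentaux supérieurs s'obtiennent donc en composant des adjoints à gauche. Nous corrigeons un point de leur définition et donnons un contre-exemple à l'énoncé orienté analogue.

## Introduction

Grandis [8] associates to a symmetric simplicial set $X$ a cubical ω-groupoid of paths $\mathcal P^*X$, its globular part $\Pi_\omega X$, and the $n$-groupoids $\Pi_nX$. His Pasting Theorem ([8], 3.9) says that these functors preserve all colimits and have right adjoints. It is a van Kampen theorem in every dimension, extending the case $n=1$, which he credits to Lawvere.

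The only proof we know is the original one. It treats sums and coequalisers separately. For a coequaliser, one chooses liftings of the simplices of a path and composes their images in the target. The result must then be shown to be independent of the choices. This is outlined in dimensions $\le 2$, and the nerve is obtained afterwards from a theorem of Kan.

The present proof rests on two facts. First, *an elementary cube is a simplex*, so the functor $Q$ of elementary cubes is a restriction of presheaves (2.1). Second, *a path is an array of elementary cubes*, so $\mathcal P^*X$ is free on $QX$ (2.3). Hence
$$\mathcal P^*=FQ,\qquad \Pi_\omega=\gamma VFQ,\qquad \Pi_n=\rho_n\gamma VFQ,$$
where $F$ is the free functor, $V$ forgets symmetries, $\gamma$ takes the globular part and $\rho_n$ is the reflector to $n$-groupoids. Every factor is a left adjoint. No colimit is computed, no lifting of a path is chosen, and all dimensions are treated together. The calculus of path endofunctors of [8] is not needed.

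Besides general category theory, the only result quoted is the Brown–Higgins equivalence between cubical and globular ω-groupoids, which [8] uses at the same place. That equivalence does not involve interchanges, so one must know that forgetting them preserves colimits. This is left implicit in [8]; Lemma 2.4 is included only to supply it.

Two corrections to [8] are necessary. The relation on paths written down there is too fine to give a groupoid. We therefore define $\mathcal P^*X$ by the universal property which that quotient has whenever it is an ω-groupoid as asserted (2.2, 3.1). With this reading, all of Theorem 3.9 is proved. Its directed analogue ([8], 5.2) is false for $3\le n\le\omega$ (3.2).

Composing arrays to prove colimit theorems is the method of Brown and Higgins [4, 5], and Grandis also evaluates paths by pasting in the target. For related uses of boxes and grids, see Brown [3] and Shapiro [12]. Lemma 2.4 follows the known pattern of lifting a right adjoint to algebras [10]. Its congruence argument is of the kind familiar from [13].

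**Notation.** $!\mathbf{Smp}$ is the category of presheaves on finite non-empty sets, and $!\Delta[k]$ is represented by $\{0,\dots,k\}$. The prefix $!$ marks the presence of symmetries. All higher categories are strict, and $\kappa=\pm$.

## 1. Cubical structures and arrays

We fix the algebraic terminology (1.1–3) and recall how an array of cubes is composed (1.4–5).

**1.1. Cubical sets.** Our *cubical sets* always have connections. Their site is the strict monoidal category, with terminal unit, generated by an object $I$, two points $0,1$ and two associative operations $\vee,\wedge$. The point $0$ is a unit for $\vee$ and absorbing for $\wedge$, and dually for $1$.

For *symmetric cubical sets* the site is symmetric monoidal, both operations are commutative, and an involution of $I$ exchanges $0$ with $1$ and $\vee$ with $\wedge$ (cf. [8], 3.2, and [9]).

The *operators* are the faces $\partial_i^\kappa$, the degeneracies $e_i$, and the connections $g_i^-,g_i^+$ induced by $\vee,\wedge$. In the symmetric case they also include the reversions $r_i$ and the interchanges $s_i$.

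**1.2. Compositions.** A (symmetric) *cubical ω-category* is a (symmetric) cubical set $C$ with compositions $+_1,\dots,+_n$ on $C_n$. Each $+_i$ is a category structure, with source $\partial_i^-$, target $\partial_i^+$ and identities given by $e_i$. Any two of them satisfy the middle-four law.

Moreover, the operators obey *distributive laws*. For an operator $\theta$ these read $\theta(x+_iy)=\theta x+_j\theta y$, where $j$ is the position taken by the $i$-th coordinate, with the following exceptions:

(1) $\quad\partial_i^-(x+_iy)=\partial_i^-x,\qquad \partial_i^+(x+_iy)=\partial_i^+y,\qquad r_i(x+_iy)=r_iy+_ir_ix,$

(2) $\quad g_i^-(x+_iy)=(g_i^-x+_ie_{i+1}y)+_{i+1}(e_iy+_ig_i^-y),$

(3) $\quad g_i^+(x+_iy)=(g_i^+x+_ie_ix)+_{i+1}(e_{i+1}x+_ig_i^+y).$

A *symmetric cubical ω-groupoid* is a symmetric cubical ω-category in which $r_ix$ is always the inverse of $x$ for $+_i$. These form the category $\omega\text{-}!\mathrm C\mathbf{Gpd}$.

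**1.3. The globular part.** Let $\omega\text{-}\mathrm C\mathbf{Gpd}$ be the category of cubical ω-categories in which every $+_i$ is a groupoid structure and

(1) $\quad g_i^+x+_ig_i^-x=e_{i+1}x,\qquad g_i^+x+_{i+1}g_i^-x=e_ix.$

The *globular part* $\gamma C$ consists of the $n$-cubes $x$ for which each face $\partial_i^\kappa x$ is degenerate in its last $n-i$ directions. The theorem of Brown and Higgins [4, 6] says that

(2) $\quad\gamma\colon\omega\text{-}\mathrm C\mathbf{Gpd}\to\omega\text{-}\mathbf{Gpd}$ *is an equivalence of categories.*

For this formulation see [2], where coordinates are numbered in the opposite order, and its restriction to groupoids in [11]. We write $\lambda$ for a quasi-inverse.

Every symmetric cubical ω-groupoid satisfies (1). Indeed, take $y=r_ix$ in 1.2.2. The left side is an identity for $+_{i+1}$ and the second bracket is $g_i^-y$, so
$$g_i^-x+_ir_ie_{i+1}x=r_{i+1}g_i^-r_ix=r_ig_i^+x.$$
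This gives the first equation, and applying $s_i$ gives the second. Forgetting symmetries is thus a functor

(3) $\quad V\colon\omega\text{-}!\mathrm C\mathbf{Gpd}\to\omega\text{-}\mathrm C\mathbf{Gpd}.$

**1.4. Arrays.** An *$n$-array* in a (symmetric) cubical set is a family of $n$-cubes indexed by $\prod_i\{1,\dots,m_i\}$, with all $m_i\ge1$, in which neighbouring cubes agree on their common face. A single cube counts as an array.

The operators act on arrays as follows. We show only the indices concerned, and write $m=m_i$.

(1) $\quad\partial_i^-a=\partial_i^-a_1,\qquad \partial_i^+a=\partial_i^+a_m,\qquad (e_ia)_1=e_ia,$

$\qquad\ (r_ia)_p=r_ia_{m+1-p},\qquad (s_ia)_{pq}=s_ia_{qp},$

$\qquad\ (g_i^-a)_{pq}=g_i^-a_p,\ \ e_{i+1}a_p,\ \ e_ia_q\quad$ for $p=q,\ \ p>q,\ \ p<q$ respectively.

For $g_i^+$ the inequalities are reversed.

When $\partial_i^+a=\partial_i^-b$, juxtaposition gives the *concatenation* $a*_ib$. Every array is an iterated concatenation of its cubes. A *delay* inserts, in some direction $i$, a layer of cubes of the form $e_iz$.

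By inspection of (1), arrays satisfy the laws of a (symmetric) cubical ω-category, with two provisos. The unit laws hold up to a delay, and in 1.2.2–3 the two degenerate blocks must be delayed to the size of their neighbours.

**1.5. Lemma (Composites).** *In a (symmetric) cubical ω-category, each array $a$ has a composite $\langle a\rangle$, invariant under delays. For every cube $x$ and every operator $\theta$,*
$$\langle x\rangle=x,\qquad\langle a*_ib\rangle=\langle a\rangle+_i\langle b\rangle,\qquad\langle\theta a\rangle=\theta\langle a\rangle.$$

**Proof.** Compose in one direction after another. By associativity and the middle-four law, the order of the directions is immaterial. Taking direction $i$ first shows that a delay in that direction has no effect. Taking it last gives the second formula.

The third formula is trivial for single cubes. If it holds for $a$, $b$ and all operators, then it holds for $a*_ib$, because concatenation and composition obey the same distributive laws. ∎

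## 2. Higher fundamental groupoids as left adjoints

We show that $Q$ is a left adjoint (2.1), that $\mathcal P^*=FQ$ (2.3), and that $V$ is a left adjoint (2.4). The theorem follows (2.5).

**2.1. Elementary cubes.** The integral interval $[0,m]$ is the symmetric simplicial set whose simplices are the tuples contained in some pair $\{p-1,p\}$, $1\le p\le m$. In particular, $[0,1]=\,!\Delta[1]$.

The Yoneda embedding preserves products, so $[0,1]^n$ *is represented by the set* $\{0,1\}^n$. The *elementary cubes* of $X$ therefore form the symmetric cubical set

(1) $\quad(QX)_n=\,!\mathbf{Smp}([0,1]^n,X)=X(\{0,1\}^n).$

Thus $Q$ is restriction along the functor of sites $I^n\mapsto\{0,1\}^n$. Like every restriction of presheaves, it has a right adjoint $Q_*$, the right Kan extension.

**2.2. The fundamental groupoids.** An *$n$-path* of $X$ is a map
$$[0,m_1]\times\dots\times[0,m_n]\to X\qquad(m_i\ge1).$$
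Each interval is a pasting of copies of $[0,1]$ at their end-points, and products of presheaves preserve colimits in each variable. So *an $n$-path is exactly an $n$-array in $QX$*. The formulas 1.4.1 describe the usual operators on paths; for instance, $(g_1^-a)(s,t)=a(s\vee t)$.

A *realisation* of the paths of $X$ in a symmetric cubical ω-groupoid $C$ sends $n$-paths to $n$-cubes, preserves the operators, and takes concatenations to composites. The cubical ω-groupoid of paths $\mathcal P^*X$ is the target of the universal realisation; it exists by 2.3. As in [8], we put

(1) $\quad\Pi_\omega X=\gamma V\mathcal P^*X,\qquad\Pi_nX=\rho_n\Pi_\omega X,$

where $\rho_n$ is left adjoint to the inclusion $n\text{-}\mathbf{Gpd}\subset\omega\text{-}\mathbf{Gpd}$.

Let $F$ be left adjoint to the forgetful functor $U$ from $\omega\text{-}!\mathrm C\mathbf{Gpd}$ to symmetric cubical sets. It exists for the standard reason: both structures are essentially algebraic, so their categories are locally presentable, and $U$ preserves limits and filtered colimits [1].

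**2.3. Lemma (Freeness).** *Realisations of the paths of $X$ in $C$ correspond naturally to maps $QX\to UC$. Hence $\mathcal P^*=FQ$.*

**Proof.** A realisation restricts to a map $f\colon QX\to UC$. It is determined by $f$, since every path is a concatenation of elementary cubes. Conversely, by 1.5 any $f$ extends to the realisation $a\mapsto\langle fa\rangle$. ∎

**2.4. Lemma (Forgetting symmetries).** *The functor $V$ has a right adjoint $R$.*

**Proof.** Let $C$ be in $\omega\text{-}\mathrm C\mathbf{Gpd}$. On cubical sets, forgetting symmetries is again a restriction of presheaves. Right Kan extension gives a symmetric cubical set $K$ and a cubical map $\varepsilon\colon K\to C$. Every cubical map from a symmetric cubical set to $C$ lifts uniquely through $\varepsilon$ to a symmetric map. A cube $x$ of $K$ is determined by the cubes $\varepsilon\sigma x$, where $\sigma$ ranges over words in the operators. We put compositions on $K$ and take its largest subgroupoid.

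(a) *The arrays of $K$, modulo delays, form a symmetric cubical set.* By 1.4.1, an operator turns a delay into at most two delays. The identities of 1.1, other than absorbency, hold entry by entry. For example, both $g_i^-g_i^-a$ and $g_{i+1}^-g_i^-a$ have at $(p,q,t)$ the cube $a_{p\vee q\vee t}$, precomposed with the join of those coordinates whose index is maximal. Absorbency gives $m$ equal degenerate layers in place of one, so it holds modulo delays.

By 1.5, $a\mapsto\langle\varepsilon a\rangle$ is a cubical map from this set to $C$. Its symmetric lifting $v$, with values in $K$, satisfies

(1) $\quad\varepsilon\sigma v(a)=\langle\varepsilon\sigma a\rangle.$

In particular, $v(x)=x$ for a single cube.

(b) *The cube $v(a*_ib)$ depends only on $v(a)$ and $v(b)$.* Write $a\sim_\ell a'$ if $\langle\varepsilon\sigma a\rangle=\langle\varepsilon\sigma a'\rangle$ for all words $\sigma$ of length $\le\ell$. By (1), it suffices to show that each $\sim_\ell$ is compatible with concatenation. For $\ell=0$ this is 1.5.

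Suppose $a\sim_{\ell+1}a'$ and $b\sim_{\ell+1}b'$, and let $\theta$ be an operator. The distributive law builds $\theta(a*_ib)$ from at most four blocks, each of which is, up to delays, one operator applied to $a$ or $b$. These blocks are $\sim_\ell$ to the corresponding blocks of $\theta(a'*_ib')$. By induction, $\theta(a*_ib)\sim_\ell\theta(a'*_ib')$, as required.

(c) Define $x+_iy=v(x*_iy)$ in $K$. Since $v(v(a))=v(a)$, part (b) gives
$$v(a*_ib)=v(a)+_iv(b).$$
Applying $v$ to the laws for arrays (1.4) shows that $K$ is a symmetric cubical ω-category. By (1), $\varepsilon$ preserves compositions.

Let $f\colon VD\to C$ be a morphism, with symmetric lifting $\hat f\colon D\to K$. For an array $a$ in $D$ and any word $\sigma$,
$$\varepsilon\sigma\hat f\langle a\rangle=f\langle\sigma a\rangle=\langle f\sigma a\rangle=\varepsilon\sigma v(\hat fa).$$
So $\hat f$ preserves compositions. Thus morphisms $VD\to C$ correspond to morphisms $D\to K$.

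(d) Call a cube $x$ of $K$ *reversible* if $r_jx$ is its inverse for every $+_j$. A composite $x+_iy$ of reversible cubes is reversible, by 1.2.1 for $j=i$ and by the middle-four law for $j\ne i$.

Let $RC$ consist of the cubes $x$ such that every $\sigma x$ is reversible. It is closed under operators and, by the distributive laws, under compositions. It is therefore a symmetric cubical ω-groupoid, and every morphism $D\to K$ from such a groupoid lands in it. ∎

**2.5. Pasting Theorem** (Grandis). *The functors*
$$\mathcal P^*\colon\,!\mathbf{Smp}\to\omega\text{-}!\mathrm C\mathbf{Gpd},\qquad\Pi_\omega\colon\,!\mathbf{Smp}\to\omega\text{-}\mathbf{Gpd},\qquad\Pi_n\colon\,!\mathbf{Smp}\to n\text{-}\mathbf{Gpd}$$
*are left adjoints, and so preserve all colimits. The right adjoint of $\Pi_\omega$ is the symmetric nerve*

(1) $\quad(M_\omega A)_k=\omega\text{-}\mathbf{Gpd}(\Pi_\omega\,!\Delta[k],A),$

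*and that of $\Pi_n$ is the restriction $M_n$ of $M_\omega$ to $n$-groupoids.*

**Proof.** By 2.1 and 2.3, $\mathcal P^*=FQ$ is left adjoint to $Q_*U$. By 2.4 and 1.3.2,
$$\Pi_\omega=\gamma VFQ\ \dashv\ Q_*UR\lambda=:M_\omega.$$
Evaluating this adjunction at $!\Delta[k]$ gives (1), naturally in $k$. Composing with the reflection $\rho_n$ gives $\Pi_n\dashv M_n$. ∎

## 3. Comments and the directed case

This section justifies the two corrections announced in the Introduction. It is not used in the proof.

**3.1. Delays and regressions.** In [8], 3.5 and 3.7, the cubes of $\mathcal P^*X$ are classes of paths under reparametrisation by delays and *regressions*. It is asserted there that the operations on paths make these classes a symmetric cubical ω-groupoid.

A delay inserts a layer of identities, and a regression replaces a layer $u$ by $u*_ir_iu*_iu$. Every realisation is therefore constant on the classes. Consequently, *whenever the assertion holds, the quotient map is the universal realisation, and the two definitions agree.*

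However, these reparametrisations are surjective, so they do not change the set of vertices visited by a path. In $X=[0,1]$, the path $(0,1,0)$ is not identified with a constant path, although such identifications are the declared purpose of [8], 3.5. Some correction is thus needed for the theorem to make sense. The one in 2.2 is minimal: it adds only the composites and equations forced by the axioms of the target category.

**3.2. A directed counterexample.** For ordinary simplicial sets the square $X=\Delta[1]^2$ is not representable, so 2.1 fails. The theorem fails too: *the functors $\uparrow\!\Pi_n$ of [8], 5.1, do not preserve pushouts for $3\le n\le\omega$.*

Write the vertices of $X$ as $0<x<1$ and $0<y<1$. Then $X$ is the pushout of the triangles $0x1$ and $0y1$ along their common edge. For a directed double path $a$, let $w(a)$ be the number of its unit squares having four distinct vertices.

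This number is invariant under delays and additive under both concatenations. It therefore defines an additive function on the 2-cells of $\uparrow\!\Pi_\omega X$. The same is true if the cubical ω-category of directed paths is defined by a universal property, as in 2.2. Indeed, the labellings of the 2-faces of cubes by natural numbers form a cubical ω-category with interchanges, where concatenated labels are added and collapsed faces get the label $0$. Applying $w$ to the 2-faces of a path is a realisation in it.

The cells whose 2-dimensional source and target have $w=0$ form a sub-ω-category of $\uparrow\!\Pi_\omega X$. It contains the images of both triangles, so it would be everything if the pushout were preserved. But the double path
$$\begin{matrix}0&y&1&1\\0&0&x&1\end{matrix}$$
has constant sides and $w=1$. For $n\ge3$ the reflector to $n$-categories does not alter 2-cells, so the same argument applies to $\uparrow\!\Pi_n$.

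The classical cases $n\le1$ are unaffected, and the example does not decide the case $n=2$.
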